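\documentclass[11pt, a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\vol}{vol}
\newcommand{\EX}[1]{\mathbb E\left[ #1 \right]}
\newcommand{\Pro}[1]{\mathrm{Pr}\left[ #1 \right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\pnt}[1]{\boldsymbol{#1}}
\newcommand{\p}{{\mathfrak{p}}}
\newcommand{\dist}[2]{\lVert \pnt{#1} - \pnt{#2} \rVert}

\title{Short Proofs for Heterogeneous and Geometric\\Random Satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Bläsius, Friedrich, Göbel, Levy, and Rothenberger showed that two
  features of industrial SAT instances affect random formulas in
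  opposite ways.  With power-law variable frequencies, resolution
  refutations must be wide.  With an underlying geometry, there is an
  unsatisfiable subformula of constant size.  We give an elementary
  proof of about one page for each of these theorems.  The first is a
  single union bound that treats all power-law exponents alike.  The
  second inspects a single grid cell and needs neither Voronoi
  diagrams nor the method of bounded differences.

  Both proofs give more than the original statements.  At constant
  density, the width is linear for every exponent
  $\beta > (2k-1)/(k-1)$, and the geometric result holds for arbitrary
  weights.  We also give a short proof of the accompanying theorem on
  weighted order-$k$ Voronoi diagrams of random sites.  It shows that
  the expected number of regions is linear in the number of sites,
  where the previous bound was linear in their total weight.
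\end{abstract}

\section{Introduction}
\label{sec:introduction}

SAT solvers routinely refute very large formulas from applications,
although uniformly random unsatisfiable formulas of constant density
require resolution refutations of exponential size~\cite{cs88,bw01}.
One way to study this contrast is to add a feature of industrial
instances to the random model and ask whether short refutations
appear.  Two such features are \emph{heterogeneity}, meaning that some
variables are much more frequent than others, and \emph{locality},
meaning that clauses prefer variables that are close to each other.
Ansótegui, Bonet, and Levy~\cite{abl09} modeled the first with
power-law weights.  Giráldez-Cru and Levy~\cite{gl17} modeled the
second by placing variables and clauses in a geometric space.

Bläsius, Friedrich, Göbel, Levy, and Rothenberger~\cite{bfglr}
analyzed both features.  Their main result has two halves:
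asymptotically almost surely\footnote{An event holds
  \emph{asymptotically almost surely (a.a.s.)} if its probability is
  $1 - o(1)$ as $n \to \infty$.}, power-law formulas have large
resolution width, while geometric formulas contain a contradiction of
constant size.  The second half rests on a third theorem, which bounds
the complexity of random Voronoi diagrams.  The proofs are long, and
we know of no simpler ones in the literature.

We prove all three theorems, each in a stronger form.  Our proofs are
independent of each other and use no result of~\cite{bfglr}.  The
probabilistic tools are the union bound, the inequalities of Markov
and Chebyshev, and Poissonization.

\subsubsection*{Outline}

Section~\ref{sec:results} gives the statements and compares them and
their proofs with earlier work.  Section~\ref{sec:definitions} fixes
the models, and Section~\ref{sec:core} explains the ideas.  The proofs
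for power-law formulas, Voronoi diagrams, and geometric formulas are
in Sections~\ref{sec:power-law}, \ref{sec:voronoi},
and~\ref{sec:geometric}.  Appendix~\ref{sec:tools} proves two standard
facts.

\section{Results, Technical Contribution, Discussion}
\label{sec:results}

Throughout, a formula has $n$ variables, $m$ clauses of length $k$,
and density $\Delta = m/n$.  The clause length $k$, the power-law
exponent $\beta$, the dimension $d$, the norm, and the temperature $T$
are constants.  Numbered references to~\cite{bfglr} are to its full
version on arXiv.

\subsection{Power-Law SAT}

We abbreviate $\alpha = \frac{\beta - 2}{\beta - 1}$.  The condition
$\beta > \frac{2k-1}{k-1}$ is equivalent to $k\alpha > 1$, so the
range of $\delta$ in the next theorem is not empty.

\begin{restatable*}{theorem}{PowerLaw}
  \label{thm:power-law}
  Fix $k \ge 3$, $\beta > \frac{2k-1}{k-1}$, and
  $0 < \delta < k \min\{\alpha, \frac12\} - 1$.  Let $\Phi$ be a random
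  power-law $k$-SAT formula with exponent $\beta$ whose density
  satisfies $\Delta \in \Omega(1)$ and $\Delta \in o(n^\delta)$.  With
  probability $1 - O(\Delta/n^\delta)$, every resolution refutation of
  $\Phi$ has width $\Omega(n \Delta^{-1/\delta})$.
\end{restatable*}

This one bound contains the four bounds
of~\cite[Theorem~5.8]{bfglr}, which read as follows.

\begin{restatable*}{corollary}{FourBounds}
  \label{cor:four-bounds}
  Fix $k \ge 3$ and $\beta > \frac{2k-1}{k-1}$.  Suppose that
  $\Delta \in \Omega(1)$ and that the random power-law formula $\Phi$
  is unsatisfiable with probability $\Omega(1)$.  Fix $\eps > 0$ such
  that $\eps_1 = \frac{k - \eps}{2} - 1$ and
  $\eps_2 = (k - \eps)\alpha - 1$ are positive.  Conditioned on
  unsatisfiability, the resolution width $w$ of $\Phi$ a.a.s.\
  satisfies
  \begin{enumerate}[(i)]
  \item $w \in \Omega(n^{\eps_2/\eps_1} \Delta^{-1/\eps_1})$ for
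    $\beta < 3$ and $\Delta \in o(n^{\eps_2})$;
  \item $w \in \Omega(n \Delta^{-1/\eps_1} / \log^{1 + 1/\eps_1} n)$
    for $\beta = 3$ and $\Delta \in o(n^{\eps_1}/\log^{1+\eps_1} n)$;
  \item $w \in \Omega(n \Delta^{-1/\eps_1})$ for $\beta > 3$ and
    $\Delta \in o(n^{\eps_1})$;
  \item $w \in \Omega(n \Delta^{-1/\eps_3})$ for
    $\beta > \frac{2k-2}{k-2}$, constant
    $0 < \eps_3 < (\frac k2 - 1)\alpha - 1$, and
    $\Delta \in o((n/\log n)^{\eps_3})$.
  \end{enumerate}
\end{restatable*}

The original proof establishes three expansion properties by three
union bounds~\cite[Lemmas~5.1, 5.2, and~5.5]{bfglr}.  The first two
are carried out separately for $\beta < 3$, $\beta = 3$, and
$\beta > 3$, and their outcomes then have to be compared.  We need one
expansion property and no case distinction.  As in~\cite{bfglr}, the
step from expansion to width is due to Ben-Sasson and
Wigderson~\cite{bw01}.  The saving comes from bounding a coefficient
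of a generating function by a value of that function.  This is a
textbook device~\cite{fs09}, and generating functions with the linear
term removed are familiar from the counting of stopping sets in coding
theory~\cite{dptru02}.

For constant $\Delta$, Theorem~\ref{thm:power-law} gives linear width
for all $\beta > \frac{2k-1}{k-1}$.  In~\cite{bfglr}, this is shown for
$\beta > \min\{3, \frac{2k-2}{k-2}\}$.  For $k = 3$ and $\beta = 2.6$,
for example, bound~(i) is below $n^{1/4}$.  An unsatisfiable $k$-CNF
formula of resolution width $w$ requires refutations of size
$\exp(\Omega((w-k)^2/n))$~\cite{bw01}, so we obtain size
$\exp(\Omega(n))$ in the whole range.  The value $\frac{2k-1}{k-1}$
cannot be lowered.  Below it, Friedrich et al.~\cite{fkrss17} showed
that the clauses on the $k$ heaviest variables are already
contradictory.

\subsection{Geometric SAT}

In the geometric model, a clause favors variables that are near it or
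heavy, and a lower temperature makes this preference stronger.

\begin{restatable*}{theorem}{Geometric}
  \label{thm:geometric}
  Let $\Phi$ be a geometric random $k$-SAT formula on the torus
  $\mathbb T^d$ with any $\p$-norm, with $m \in \Theta(n)$,
  temperature $0 \le T < 1$, and arbitrary positive weights.  Then
  a.a.s.\ $\Phi$ contains all $2^k$ clauses on some set of $k$
  variables.  Such an unsatisfiable subformula can be found in time
  $O(n \log n)$.
\end{restatable*}

This is~\cite[Theorem~7.12]{bfglr} without its two hypotheses on the
weights.  There, with the smallest weight scaled to $1$, the total
weight must be $O(n)$ and the largest must be $O(n^{1-\eps})$.

The original proof has four stages.  It bounds the number of order-$k$
Voronoi regions, shows that a clause picks exactly its $k$ nearest
variables with constant probability, proves concentration for the
number of such clauses by the method of typical bounded differences,
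and analyzes balls in non-uniform bins.  We keep two of its ideas:
distant variables have small total connection weight when $T < 1$, and
a balls-into-bins collision yields the contradiction.  However, our
bins are the cells of a fixed grid.  They are uniform and do not
depend on the variables, which makes the Voronoi bound, the
concentration argument, and the non-uniform bins unnecessary.

In a different geometric model, Bradonji\'c and Perkins~\cite{bp14}
observed that satisfiability is governed by dense clusters of
variables.  Our argument uses a dense cluster of clauses.

\subsection{Voronoi Diagrams}

Theorem~\ref{thm:geometric} no longer depends on Voronoi diagrams, but
their complexity is of separate interest.

\begin{restatable*}{theorem}{Voronoi}
  \label{thm:voronoi}
  Place $n$ sites with arbitrary positive weights independently and
  uniformly in $\mathbb T^d$ or in $[0,1]^d$, with any $\p$-norm.
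  Their weighted order-$k$ Voronoi diagram has $O(n)$ non-empty
  regions in expectation.  The hidden constant depends only on $k$
  and~$d$.
\end{restatable*}

The bound in~\cite[Theorem~6.9]{bfglr} is $O(W)$, where $W \ge n$ is
the total weight when the smallest weight is $1$.  For order~$1$ in
the Euclidean unit square, Fan and Raichel~\cite{fr20} proved that the
expected number of vertices, edges, and faces is $O(n)$ for arbitrary
weights.  They bound the number of sites that matter for one grid
cell, and the candidate set in our proof of
Theorem~\ref{thm:geometric} is in the same spirit.

For Theorem~\ref{thm:voronoi}, we take from~\cite{bfglr} the idea of
discretizing the space around the lightest site of a region.  In
addition, we delete all lighter sites and record the nearest site
outside the region's set.  A telescoping sum then replaces the density
estimate, the gamma integral, and the induction on dominant weights in
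the original proof.

\section{Formal Definitions}
\label{sec:definitions}

The models are those of~\cite{bfglr}.  We identify the variables with
$1, \dots, n$.

\subsubsection*{$k$-SAT and Resolution}

A $k$-CNF formula is a list of clauses, each a disjunction of literals
on $k$ distinct variables.  Equal clauses at different places in the
list count as different members.  For a set $S$ of members, a variable
is \emph{unique} if it occurs in exactly one clause of $S$.

Resolution derives $a \vee b$ from $a \vee x$ and $b \vee \overline x$,
and weakening derives $a \vee b$ from $a$.  A \emph{refutation} of
$\Phi$ is a sequence of clauses that ends in the empty clause and in
which every clause belongs to $\Phi$ or is derived from earlier ones.
Its \emph{width} is the maximum length of its clauses.  The
\emph{resolution width} of $\Phi$ is the minimum width of a
refutation.

\subsubsection*{Power-Law Random $k$-SAT}

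For $\beta > 2$, variable $v$ has weight
$v^{-1/(\beta-1)} = v^{\alpha - 1}$.  Independently of the other
clauses, each clause draws $k$ variables one after another, without
repetition and proportionally to their weights.  The signs are fair
coin flips.  Each weight is at least $n^{\alpha-1}$, so the
probability $p_v$ that a clause draws $v$ first satisfies
\begin{equation}
  \label{eq:pv}
  p_v = \frac{v^{\alpha-1}}{\sum_{u=1}^n u^{\alpha-1}}
  \le v^{\alpha - 1} n^{-\alpha}.
\end{equation}

\subsubsection*{Weighted Distances and Voronoi Diagrams}

The ground space is the torus $\mathbb T^d = \mathbb R^d/\mathbb Z^d$
or the cube $[0,1]^d$, with the distance $\dist{p}{q}$ induced by a
$\p$-norm, $1 \le \p \le \infty$.  We write $B_{\pnt q}(r)$ for the
closed ball of radius $r$ around $\pnt q$ in this space.  A
\emph{site} $v$ has a position $\pnt v$ and a weight $w_v > 0$.  With
$\omega_v = w_v^{1/d}$, its \emph{weighted distance} to a point
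$\pnt p$ is
\begin{equation*}
  D_v(\pnt p) = \dist{p}{v} / \omega_v.
\end{equation*}
The \emph{order-$k$ Voronoi region} of a set $A$ of $k$ sites consists
of the points $\pnt p$ with $D_v(\pnt p) < D_u(\pnt p)$ for all
$v \in A$ and $u \notin A$.  Scaling all weights by the same factor
does not change the regions.

\subsubsection*{Geometric Random $k$-SAT}

The variables are sites with given weights.  All variables and clauses
receive independent uniform positions in $\mathbb T^d$.  For $T > 0$, a
clause at position $\pnt c$ draws $k$ variables one after another,
without repetition and proportionally to the \emph{connection weights}
$D_v(\pnt c)^{-d/T}$.  For $T = 0$, it takes the $k$ variables with
smallest $D_v(\pnt c)$.  Clauses on the same variable set receive
random sign patterns, and no pattern is repeated until all $2^k$ have
been used.

\section{Core Arguments}
\label{sec:core}

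\subsection{Power-Law SAT}

It suffices to show that small sets of clauses have many unique
variables.  If a set has few, then deleting them leaves a long sequence
of draws in which no variable appears exactly once.  The probability
of such a sequence is governed by a power sum $\sum_v p_v^q$.  The
case distinction in~\cite{bfglr} comes from using $q = 2$, for which
the heaviest variables dominate the sum when $\beta < 3$.  A
generating function lets us use $1 < q < \min\{2, \beta - 1\}$
instead.  The sum is then $O(n^{1-q})$, just as for the uniform
distribution.

\subsection{Geometric SAT}

We reveal the clause positions first.  Some grid cell of volume about
$1/n$ contains $\sqrt{\log n}$ clauses, and we ignore all other
clauses.  The variable positions are independent of this choice, so
the surroundings of the cell are typical.  Most of its clauses
therefore choose from one common set of $(\log\log n)^{O(1)}$ nearby
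variables.  This set has far fewer than $\sqrt{\log n}$ subsets of size
$k$, so many clauses choose the same subset.

\subsection{Voronoi Diagrams}

We charge each region to its lightest site $s$.  At each scale $r$, a
constant number of points near $s$ witness all regions of that scale.
Let $\nu(r)$ be roughly the expected number of sites within weighted
distance $r$ of a point.  Scale $r$ contributes
$O\big((\nu(r) - \nu(r/2))\, e^{-\nu(r)/2}\big)$ regions in
expectation.  Whatever the weights are, the sum over all scales is
dominated by $\int_0^\infty e^{-x/2}\,\mathrm dx$.

\section{Resolution Width of Power-Law Random $k$-SAT}
\label{sec:power-law}

We begin with the estimate for independent draws.

\begin{lemma}
  \label{lem:no-singleton}
  Fix $0 < \gamma < \min\{\alpha, \frac12\}$.  Draw $t \ge 1$ variables
  independently from $(p_v)$, and let $P_t$ be the probability that no
  variable appears exactly once.  Then $P_t \le C^t (t/n)^{\gamma t}$
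  for a constant $C \ge 1$.
\end{lemma}
\begin{proof}
  Let $q = 1/(1-\gamma)$.  Then $1 < q < 2$ and $(1-\alpha) q < 1$.
  By~\eqref{eq:pv}, for a constant $a > 0$,
  \begin{equation*}
    \sum_v p_v^q
    \le n^{-\alpha q} \int_0^n z^{-(1-\alpha) q} \,\mathrm dz
    = a\, n^{1-q}.
  \end{equation*}
  We have $e^y - y \le \exp(y^q)$ for all $y \ge 0$.  This is clear for
  $y \ge 1$, and for $y \le 1$ it follows from
  $e^y - y \le 1 + y^2 \le 1 + y^q$.  By the multinomial formula, for
  every $x > 0$,
  \begin{equation*}
    \frac{x^t}{t!}\, P_t
    = \sum_{\substack{t_1 + \dots + t_n = t\\ \text{all } t_v \ne 1}}
      \prod_v \frac{(x p_v)^{t_v}}{t_v!}
    \le \prod_v \left(e^{x p_v} - x p_v\right)
    \le \exp\left(a\, x^q n^{1-q}\right).
  \end{equation*}
  For $x = t^{1-\gamma} n^\gamma$, the right-hand side is $e^{at}$.
  Hence $P_t \le e^{at} (t/x)^t = e^{at} (t/n)^{\gamma t}$.
\end{proof}

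Call a formula \emph{$(r, \eta)$-expanding} if each of its sets $S$ of
at most $r$ clauses has at least $\eta |S|$ unique variables.  A union
bound establishes this property.

\begin{lemma}
  \label{lem:expansion}
  In the setting of Theorem~\ref{thm:power-law}, there are a constant
  $\eta > 0$ and an $r \in \Theta(n \Delta^{-1/\delta})$ such that
  $\Phi$ is $(r, \eta)$-expanding with probability
  $1 - O(\Delta/n^\delta)$.
\end{lemma}
\begin{proof}
  Choose $\gamma < \min\{\alpha, \frac12\}$ with
  $k\gamma > 1 + \delta$, and define $\eta > 0$ by
  $(k - \eta)\gamma = 1 + \delta$.

  Fix $i \le n/k$ clauses and list their $ki$ variables in the order
  drawn.  A clause draws a given tuple $(v_1, \dots, v_k)$ with
  probability at most $(1 - k p_1)^{-k} p_{v_1} \cdots p_{v_k}$.  As
  $p_1 \le n^{-\alpha}$, this is at most $2 p_{v_1} \cdots p_{v_k}$ for
  large $n$.  At the cost of a factor $2^i$, we may thus treat the
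  entries of the list as independent draws from $(p_v)$.

  Suppose there are fewer than $\eta i$ unique variables.  Deleting
  them leaves $t$ positions of the list, with
  $(k - \eta) i < t \le ki$, among which no variable appears exactly
  once.  There are at most $2^{ki}$ sets of positions and at most
  $(e \Delta n / i)^i$ sets of $i$ clauses.  By
  Lemma~\ref{lem:no-singleton}, the probability that some set of $i$
  clauses has fewer than $\eta i$ unique variables is at most
  \begin{equation*}
    \left(\frac{e \Delta n}{i}\right)^i 2^i\, 2^{ki}\, C^{ki}
    \left(\frac{ki}{n}\right)^{(1+\delta) i}
    \le \left(\kappa \Delta \left(\frac in\right)^{\delta}\right)^i
  \end{equation*}
  for a constant $\kappa$.  Set $r = n (2\kappa\Delta)^{-1/\delta}$.
  As $\Delta \in \Omega(1)$, we can take $\kappa$ so large that
  $r \le n/k$.  The bound above equals $2^{-i} (i/r)^{\delta i}$, and
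  its sum over $1 \le i \le r$ is at most
  $r^{-\delta} \sum_{i \ge 1} 2^{-i} i^\delta \in O(\Delta/n^\delta)$.
\end{proof}

The next lemma and its proof are due to Ben-Sasson and
Wigderson~\cite{bw01}.

\begin{lemma}
  \label{lem:width}
  If $\Phi$ is $(r, \eta)$-expanding with $r \ge 2$ and $\eta > 0$,
  then every refutation of $\Phi$ has width at least $\eta r/2$.
\end{lemma}
\begin{proof}
  For a clause $c$ of the refutation, let $S_c$ be a smallest set of
  clauses of $\Phi$ that implies $c$.  We claim that every unique
  variable $v$ of $S_c$ occurs in $c$.  Let $c' \in S_c$ be the clause
  containing $v$.  By minimality, some assignment satisfies
  $S_c \setminus \{c'\}$ and falsifies $c$, and hence also $c'$.  After
  flipping $v$, it satisfies all of $S_c$ and hence $c$.  This proves
  the claim.

  Thus $c$ has at least $\eta |S_c|$ literals whenever $|S_c| \le r$.
  For the empty clause, $S_c$ is non-empty, so $|S_c| > r$.  Now take
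  the first clause $c$ with $|S_c| > r/2 \ge 1$.  It is not a clause of
  $\Phi$, so it follows from at most two earlier clauses.  Hence
  $|S_c| \le r$, and $c$ has at least $\eta r/2$ literals.
\end{proof}

\PowerLaw
\begin{proof}
  Combine Lemmas~\ref{lem:expansion} and~\ref{lem:width}.  Here
  $r \to \infty$ because $\Delta \in o(n^\delta)$.
\end{proof}

The original statement follows by choosing $\delta$.

\FourBounds
\begin{proof}
  An event that holds a.a.s.\ still does so after conditioning on an
  event of probability $\Omega(1)$.  For~(i), we have
  $\alpha < \frac12$ and apply Theorem~\ref{thm:power-law} with
  $\delta = \eps_2$.  The claimed bound equals
  $(n\Delta^{-1/\eps_2})^{\eps_2/\eps_1}$, which is smaller than ours
  since $\eps_2 < \eps_1$ and $n\Delta^{-1/\eps_2} \to \infty$.
  For~(ii) and~(iii), we have $\alpha \ge \frac12$ and take
  $\delta = \eps_1$.  For~(iv), we take $\delta = \eps_3$, which is
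  allowed as
  $\eps_3 < \frac{k\alpha}{2} - 1 < k\min\{\alpha, \frac12\} - 1$.
\end{proof}

\section{The Complexity of Voronoi Diagrams}
\label{sec:voronoi}

We first count the regions that involve a site of minimum weight.

\begin{lemma}
  \label{lem:lightest}
  Let $s$ be a site of weight $1$ at a fixed position.  Let $H$ be a
  set of at least $k$ further sites with weights at least $1$ and
  independent uniform positions.  In the order-$k$ diagram of
  $H \cup \{s\}$, the expected number of sets that contain $s$ and have
  a non-empty region is $O(1)$.
\end{lemma}
\begin{proof}
  For each $r = 2^j$ with $j \in \mathbb Z$, use a grid to fix a set
  $Q_r$ of $O(1)$ points of the ground space such that every point of
  $B_{\pnt s}(4r)$ is within distance $r$ of $Q_r$.

  Let $\pnt p$ lie in the region of $A \cup \{s\}$, where
  $A \subseteq H$ and $|A| = k-1$.  Let $u \in H \setminus A$ minimize
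  $D_u(\pnt p)$, and choose $r = 2^j$ with $2r < D_u(\pnt p) \le 4r$.
  Since $\dist{p}{s} < D_u(\pnt p)$, some $\pnt q \in Q_r$ has
  $\dist{p}{q} \le r$.  All weights are at least $1$, so moving from
  $\pnt p$ to $\pnt q$ changes each weighted distance by at most $r$.
  Hence
  \begin{equation}
    \label{eq:witness}
    D_v(\pnt q) \le 5r \text{ for } v \in A, \qquad
    r < D_u(\pnt q) \le 5r, \qquad
    D_v(\pnt q) > r \text{ for all other } v \in H.
  \end{equation}
  It suffices to bound the expected number of tuples
  $(r, \pnt q, A, u)$ that satisfy~\eqref{eq:witness}.

  Let $b_v(r) = \min\{1, (\omega_v r/d)^d\}$,
  $\nu(r) = \sum_{v \in H} b_v(r)$, and $K = (10d)^d$.  The volume
  bounds of Lemma~\ref{lem:volume} give
  \begin{equation*}
    \Pro{D_v(\pnt q) \le 5r} \le K b_v(r)
    \qquad\text{and}\qquad
    \Pro{D_v(\pnt q) > r} \le 1 - b_v(r) \le e^{-b_v(r)}.
  \end{equation*}
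  They also give
  $\Pro{r < D_u(\pnt q) \le 5r} \le 2K (b_u(r) - b_u(r/2))$.  Indeed,
  if $b_u(r) = 1$, this probability is $0$, and otherwise
  $b_u(r/2) \le b_u(r)/2$.

  Fix $r$ and $\pnt q$, multiply these probabilities over the
  independent sites, and sum over $A$ and $u$.  The $k$ sites of
  $A \cup \{u\}$ contribute at most $k$ to $\nu(r)$.  So the expected
  number of pairs $(A, u)$ satisfying~\eqref{eq:witness} is at most
  \begin{equation*}
    \big(K \nu(r)\big)^{k-1} \cdot 2K \big(\nu(r) - \nu(r/2)\big)
    \cdot e^{k - \nu(r)}
    \in O\left(\int_{\nu(r/2)}^{\nu(r)} e^{-x/2} \,\mathrm dx\right),
  \end{equation*}
  where we used that $x^{k-1} e^{-x/2}$ is bounded for $x \ge 0$.  The
  intervals of integration for different $r = 2^j$ do not overlap, and
  $|Q_r| \in O(1)$.  Thus the sum over all $r$ and $\pnt q$ is $O(1)$.
\end{proof}

\Voronoi
\begin{proof}
  Order the sites $s_1, \dots, s_n$ by non-increasing weight, and
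  charge each set with a non-empty region to its last site $s_i$.  Only
  one set can have $i \le k$.  For $i > k$, delete
  $s_{i+1}, \dots, s_n$, which can only enlarge the regions charged to
  $s_i$.  Scale the weights so that $s_i$ has weight $1$ and condition
  on its position.  By Lemma~\ref{lem:lightest}, its expected charge is
  $O(1)$.
\end{proof}

\section{Geometric SAT with Temperature Below One}
\label{sec:geometric}

Let $N(\pnt p, r)$ be the set of variables with $D_v(\pnt p) \le r$.  On
the torus, its expected size
$\mu(r) = \sum_v \vol B_{\pnt p}(\omega_v r)$ does not depend on
$\pnt p$.  By Lemma~\ref{lem:volume}, $\mu$ grows continuously from $0$
to $n$, and
\begin{equation}
  \label{eq:doubling}
  \mu(\lambda r) \le \lambda^d \mu(r) \qquad\text{for } \lambda \ge 1.
\end{equation}
For large $n$, set $L = \log\log n$ and choose $h$ with
$\mu(h) = \log L$.  We call a clause at position $\pnt c$ \emph{local}
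if all its variables lie in $N(\pnt c, Lh)$.

\begin{lemma}
  \label{lem:local}
  For $0 \le T < 1$, a clause at a fixed position $\pnt c$ is local with
  probability $1 - o(1)$, uniformly in $\pnt c$.
\end{lemma}
\begin{proof}
  The size of $N(\pnt c, h)$ is a sum of independent indicators with
  mean $\log L \to \infty$.  By Chebyshev's inequality, it is a.a.s.\ at
  least $k$.  This settles the case $T = 0$.

  For $T > 0$, fix variable positions with $|N(\pnt c, h)| \ge k$.  In
  each of the $k$ draws, a variable of connection weight at least
  $h^{-d/T}$ is still available.  So the clause fails to be local with
  probability at most $kZ$, where
  \begin{equation*}
    Z = \sum_{v \notin N(\pnt c, Lh)}
        \left(\frac{h}{D_v(\pnt c)}\right)^{d/T}.
  \end{equation*}
  For random positions, the failure probability is therefore at most
  $o(1) + k\,\EX{Z}$.  Grouping the variables according to
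  $2^j L h < D_v(\pnt c) \le 2^{j+1} L h$ and
  using~\eqref{eq:doubling} and $T < 1$, we get
  \begin{equation*}
    \EX{Z} \le \sum_{j \ge 0} \mu(2^{j+1} L h)\, (2^j L)^{-d/T}
    \le 2^d \log L \cdot \sum_{j \ge 0} (2^j L)^{d - d/T} \in o(1).
    \qedhere
  \end{equation*}
\end{proof}

It remains to apply this lemma to the clauses of one crowded cell.

\Geometric
\begin{proof}
  Divide the torus into $\lceil n^{1/d} \rceil^d$ equal cubic cells.
  Each has diameter at most $\rho = d\, n^{-1/d}$.  By
  Lemma~\ref{lem:bins}, a.a.s.\ some cell contains at least
  $M = \lceil \sqrt{\log n}\, \rceil$ clauses.  Condition on any clause
  positions for which this holds, and fix such a cell, $M$ clauses in
  it, and its center $\pnt q$.  The variable positions are still
  independent and uniform.

  By Lemma~\ref{lem:local}, the expected number of non-local clauses
  among these $M$ is $o(M)$.  By Markov's inequality, a.a.s.\ at least
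  $M/2$ of them are local.

  Each variable $v$ of such a local clause has
  $\dist{q}{v} \le \omega_v L h + \rho \le 2\max\{\omega_v L h, \rho\}$.
  It therefore belongs to the candidate set
  \begin{equation*}
    U = N(\pnt q, 2Lh) \cup \{v : \dist{q}{v} \le 2\rho\}.
  \end{equation*}
  By~\eqref{eq:doubling} and Lemma~\ref{lem:volume},
  $\EX{|U|} \le (2L)^d \log L + (4d)^d \in o(L^{d+1})$.  Using Markov's
  inequality again, a.a.s.\ $|U| \le L^{d+1}$.

  So a.a.s.\ at least $M/2$ clauses use at most $L^{k(d+1)}$ different
  variable sets.  Since $M / L^{k(d+1)} \to \infty$, some set is used by
  at least $2^k$ clauses, and these exhibit all sign patterns.  To find
  such a set, sort the $m$ clauses by their variable sets and scan the
  result.  This takes time $O(n \log n)$.
\end{proof}

\appendix

\section{Basic Technical Tools}
\label{sec:tools}

\subsection{Volume of Balls}

\begin{lemma}
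  \label{lem:volume}
  In $\mathbb T^d$ and in $[0,1]^d$, the volume of $B_{\pnt q}(r)$ is
  continuous in $r$.  For $r > 0$ and $\lambda \ge 1$,
  \begin{equation*}
    \vol B_{\pnt q}(\lambda r) \le \lambda^d \vol B_{\pnt q}(r)
    \quad\text{and}\quad
    \min\{1, (r/d)^d\} \le \vol B_{\pnt q}(r) \le \min\{1, (2r)^d\}.
  \end{equation*}
\end{lemma}
\begin{proof}
  View the torus as a unit cube centered at $\pnt q$.  In both spaces,
  $B_{\pnt q}(r)$ is then the intersection of a norm ball around
  $\pnt q$ with a unit cube containing $\pnt q$.  Shrinking towards
  $\pnt q$ by the factor $\lambda$ maps $B_{\pnt q}(\lambda r)$ into
  $B_{\pnt q}(r)$.  This gives the first inequality and, with
  monotonicity, continuity.  The lower bound follows because
  $B_{\pnt q}(d)$ is the whole space.  The upper bound holds because
  $B_{\pnt q}(r)$ fits into a cube of side $2r$.
\end{proof}

\subsection{Balls Into Bins}

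The following is a weak form of the classical bound on the maximum
load; see~\cite{rs98}.

\begin{lemma}
  \label{lem:bins}
  If $m \in \Theta(n)$ balls are thrown independently and uniformly into
  $\Theta(n)$ bins, then a.a.s.\ some bin receives at least
  $M = \lceil \sqrt{\log n}\, \rceil$ balls.
\end{lemma}
\begin{proof}
  A Poisson variable with mean $m/2$ is a.a.s.\ at most $m$, so it
  suffices to prove the claim for this random number of balls.  The
  loads are then independent Poisson variables with mean
  $\lambda \in \Theta(1)$.  Each equals $M$ with probability
  $e^{-\lambda} \lambda^M / M! = e^{-O(M \log M)} = n^{-o(1)}$.  The
  probability that none does is at most $\exp(-n^{1 - o(1)})$.
\end{proof}

\end{document}
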